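# THE LIST SIZE OF INTERLEAVED CODES

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how interleaving affects the list size of a code. Suppose that a code of relative distance $\delta$ has list size $\ell$ at radius $\eta<\delta$, and let $\kappa=\delta/(\delta-\eta)$. Gopalan, Guruswami and Raghavendra bounded the list size of its $m$-wise interleaving by a function of $\kappa$ times $\ell^{\lceil\log\kappa\rceil}$.

- For *every linear code*, we reduce the exponent to $1$. The list size is $O(\kappa^{5/3}\ell)$ for all fields and all $m$. Over a fixed field it is $O(\kappa\ell)$, which is optimal in both parameters.

- For *every code*, we prove the bound $m\kappa\ell^2$. The exponent $2$ is optimal already for $m=2$. For additive codes the factor $m$ can be replaced by $2$. For general codes it cannot be removed: among bounds independent of $m$, the exponent $\lceil\log\kappa\rceil$ is optimal to within an additive $1$.

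- Linear transformations over $\mathbb F_q$ have list size $O(\varepsilon^{-2})$ at radius $1-1/q-\varepsilon$, with an absolute constant. This matches the lower bound. The previous bound independent of $q$ was $O(\varepsilon^{-5})$.

## 1. INTRODUCTION

A list decoder must output all codewords within a given distance of a received word. For a code $\mathcal C\subseteq\Sigma^n$, let $\ell(\mathcal C,\eta)$ be the largest number of codewords in a Hamming ball of radius $\eta n$. This number limits the speed of any list decoder, and it enters the parameters of most applications. We ask how it changes when several codewords are sent side by side.

**Definition 1.1.** *(Interleaving)* The code $\mathcal C^{\odot m}$ is the set of $n\times m$ matrices all of whose columns lie in $\mathcal C$. The distance between two matrices is the number of rows in which they differ.

Interleaving preserves rate and distance. It models burst errors, and it is a basic ingredient of code-based proof systems such as Ligero [1]. For a linear code over $\mathbb F_q$, it amounts to extending the scalars to $\mathbb F_{q^m}$.

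Throughout, $\mathcal C$ has relative distance $\delta$, the radius satisfies $0\le\eta<\delta$, and
$$\varepsilon=\delta-\eta,\qquad \kappa=\delta/\varepsilon,\qquad \ell=\ell(\mathcal C,\eta).$$
Logarithms are to base $2$, and $O(\cdot)$ hides only absolute constants.

### 1.1. Prior work and motivation.

Decoding each column separately gives the bound $\ell^m$. Dinur, Grigorescu, Kopparty and Sudan [4] showed that for homomorphisms between abelian groups, which include interleaved Hadamard codes, the list size is polynomial in $1/\varepsilon$ and independent of $m$. Later work on homomorphisms allowed more general groups, with exponents of about $105$ or more in the abelian case [7, 2].

Gopalan, Guruswami and Raghavendra [5, Theorem 2.5] showed that independence of $m$ holds for every code:
$$\ell(\mathcal C^{\odot m},\eta)\le\binom{b+r}{r}\ell^{\,r},\qquad b=\lceil\kappa-1\rceil,\quad r=\lceil\log\kappa\rceil. \tag{1.1}$$
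So interleaving preserves the list decoding radius. However, (1.1) turns a list size polynomial in $1/\varepsilon$ into a quasipolynomial one.

They obtained better bounds in two special cases. For binary linear codes, they replaced $r$ by $\lceil\log(2/\delta^2)\rceil$, by an argument that does not extend to larger fields [5, Theorem 2.6]. For linear transformations over $\mathbb F_q$, they proved the bound $O(\min\{q^6\varepsilon^{-2},\varepsilon^{-5}\})$, against a lower bound of $\Omega(\varepsilon^{-2})$ [5, Section 2.4].

We know of no later improvement to these bounds, apart from a folklore observation about very large fields. If $\mathcal C$ is linear and $q>\binom{\ell+1}{2}$, then some linear combination of the columns separates any $\ell+1$ given matrices, so the list size does not grow. This says nothing when the list is larger than the field.

### 1.2. Key results in brief.

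The correct exponent of $\ell$ depends on the setting:

- It is $1$ for linear codes.
- It is $2$ for arbitrary codes, if the bound may grow linearly with $m$.
- It is $\log\kappa$, up to a bounded additive term, for arbitrary codes and bounds independent of $m$.

In particular, polynomial list size survives interleaving for all linear codes, and it need not survive for nonlinear ones.

**Organization.** Section 2 states the results and outlines the methods. Section 3 treats arbitrary and additive codes, and Section 4 treats linear codes. Section 5 gives the lower bounds. Section 6 deals with linear transformations.

## 2. OUR RESULTS

### 2.1. Linear codes.

**Theorem 2.1.** *Let $\mathcal C\subseteq\mathbb F_q^n$ be linear. For every $m$,*
$$\ell(\mathcal C^{\odot m},\eta)\le O\big(\min\{q^2\kappa,\ \kappa^{5/3}\}\big)\cdot\ell. \tag{2.1}$$
*If $q\ge\kappa$, then also*
$$\ell(\mathcal C^{\odot m},\eta)\le\frac{q}{q-\kappa+1}\cdot\ell. \tag{2.2}$$

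The factor $\kappa$ disappears when the lists of $\mathcal C$ shrink quickly as the radius decreases. To make this precise, define
$$S(\mathcal C,\varepsilon)=\sum_{j\ge0:\ 2^j\varepsilon\le\delta}2^j\,\ell(\mathcal C,\delta-2^j\varepsilon).$$

**Theorem 2.2.** *Let $\mathcal C\subseteq\mathbb F_q^n$ be linear. For every $m$, we have $\ell(\mathcal C^{\odot m},\delta-\varepsilon)\le O(q^3)\,S(\mathcal C,\varepsilon)$.*

Summing a geometric series gives the following.

**Corollary 2.3.** *Let $\mathcal C\subseteq\mathbb F_q^n$ be linear and let $c>1$. If $\ell(\mathcal C,\delta-\tau)\le K\tau^{-c}$ for all $\tau\in[\varepsilon,\delta]$, then for every $m$,*
$$\ell(\mathcal C^{\odot m},\delta-\varepsilon)\le \frac{O(q^3)}{1-2^{1-c}}\,K\varepsilon^{-c}.$$

**2.1.1. Implications for natural codes.** For Reed–Solomon codes at a constant gap $\varepsilon$, (2.2) shows that interleaving multiplies the list size by $1+o(1)$ as $n$ grows. The recent polynomial bounds up to capacity over prime fields [3, 8] therefore hold for every interleaving, with the same exponent.

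Likewise, Gopalan, Klivans and Zuckerman [6] gave a bound polynomial in $1/\varepsilon$ for binary Reed–Muller codes of fixed order. By Corollary 2.3 it holds, with the same exponent, for polynomial maps $\mathbb F_2^k\to\mathbb F_2^m$.

**2.1.2. Method overview.** We compress each error matrix $E$ to a single random combination $Ev$ of its columns, as is standard in proximity testing [1]. For fixed $v$ there are at most $\ell$ possible images, so it suffices to bound the fibers.

A typical $v$ exposes a $1-1/q$ fraction of the error locations. Two matrices in the same fiber then differ in too few rows for their difference to have rank two. Here we use the link between rank and generalized Hamming weights from [5, Section 6]. A set of matrices with pairwise differences of rank one has one of two simple forms, and each form can be counted directly. The inequalities are tight for an average $v$, so some work is needed to find enough good vectors.

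### 2.2. Arbitrary codes.

A code is *additive* if its alphabet is an abelian group $\Sigma$ and it is a subgroup of $\Sigma^n$. Folded Reed–Solomon codes and multiplicity codes are examples.

**Theorem 2.4.** *For every code $\mathcal C$ and every $m$,*
$$\ell(\mathcal C^{\odot m},\eta)\le m\kappa\ell^2.$$
*If $\mathcal C$ is additive, then $\ell(\mathcal C^{\odot m},\eta)\le2\kappa\ell^2$.*

For example, suppose that $\ell$ and $m$ are polynomial in $n$. Then the interleaved list size is polynomial even one error short of the minimum distance, where (1.1) gives $n^{O(\log n)}$.

All these bounds are algorithmic. If $\mathcal C$ can be list decoded in time $T$, then the decoder of [5, Claim 3.8] handles $\mathcal C^{\odot m}$ in time $O(mT+m^2n\,\ell\cdot\ell(\mathcal C^{\odot m},\eta))$.

**2.2.1. Proof technique.** We identify a codeword by revealing random positions at which it agrees with the received word. Such positions have been used before to prune lists [10]. We look at the last moment before the codeword is identified. At that moment two codewords remain, and they differ in some column. Hence all the revealed positions lie in one of at most $m\binom{\ell}{2}$ small sets.

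### 2.3. Lower bounds.

**Theorem 2.5.**

(a) *For every $q$, every $K\ge1$ and every $b\ge3$, there are a linear code over $\mathbb F_q$ and a radius with $\kappa=2K$ and $\ell\ge b$, such that $\ell(\mathcal C^{\odot m},\eta)\ge\kappa\ell/(3q^2)$ whenever $q^m>K$.*

(b) *For every $k\ge1$, there are codes and radii with $\ell$ arbitrarily large, $\kappa\le\ell^{2/(k+1)}$, and*
$$\ell(\mathcal C^{\odot2},\eta)\ge\frac{\ell^2}{4(k+1)^{k+1}}.$$

(c) *Let $r\ge1$ and $b\ge2$, and let $p\in(0,1)$ be rational with $\delta:=1-p^{2^r}\le1/2$. There are a code of relative distance $\delta$ and a radius with $\kappa\le2^{r+1}$ and $\ell\le rb$, such that $\ell(\mathcal C^{\odot m},\eta)\ge b^r$ for $m=b^{r-1}$.*

Part (a) shows that (2.1) is optimal for each fixed field. Part (b) rules out any bound $\kappa^{O(1)}\ell^{c}$ with $c<2$ for general codes.

In part (c), letting $b\to\infty$ shows that the exponent in (1.1) is within $1$ of the best possible. Since $b^r\ge m\ell/r$, it also shows that Theorem 2.4 needs its linear dependence on $m$.

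### 2.4. Linear transformations.

The Hadamard code $\mathrm{Had}(\mathbb F_q,k)$ consists of the linear forms on $\mathbb F_q^k$. Its $m$-wise interleaving is the code $\mathrm{Lin}(\mathbb F_q,k,m)$ of all linear maps $\mathbb F_q^k\to\mathbb F_q^m$.

**Theorem 2.6.** *There is an absolute constant $C$ such that for all $q$, $k$, $m$ and $\varepsilon$,*
$$\ell\big(\mathrm{Lin}(\mathbb F_q,k,m),\,1-\tfrac1q-\varepsilon\big)\le C\varepsilon^{-2}.$$

Two gaps remain. For linear codes, the best factor that is uniform in $q$ lies between $\kappa$ and $\kappa^{5/3}$, up to constants. For additive codes, the best exponent of $\ell$ lies between $1$ and $2$.

## 3. INTERLEAVING ARBITRARY CODES

The *density* of $A\subseteq[n]$ is $\mu(A)=|A|/n$. We begin with a statement about set systems.

**Lemma 3.1.** *Let $0\le\lambda<\alpha\le1$, and let $A_1,\dots,A_L\subseteq[n]$ have density $\alpha$, where $L\ge2$. Let $\mathcal Z$ be a finite family of sets of density at most $\lambda$, possibly with repetitions, carrying nonnegative weights of total $W$. Suppose that for all $i\ne j$, the members of $\mathcal Z$ containing $A_i\cap A_j$ have total weight at least $1$. Then*
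$$L\le\frac{2(1-\alpha)W}{\alpha-\lambda}.$$

*Proof.* For a finite sequence $x$ of positions, let $I(x)$ be the set of indices $i$ such that $A_i$ contains every entry of $x$. Say that $(x_1,\dots,x_{k+1})$ *isolates* $i$ if
$$I(x_1,\dots,x_{k+1})=\{i\}\qquad\text{and}\qquad|I(x_1,\dots,x_k)|\ge2.$$
Let $P_k(i)$ be the probability that a uniformly random element of $[n]^{k+1}$ isolates $i$.

Draw an infinite sequence of independent uniform elements of $A_i$. For $j\ne i$ we have $\mu(A_i\cap A_j)\le\lambda<\alpha$, so almost surely the sequence leaves $A_j$. Hence almost surely exactly one prefix isolates $i$. The prefix of length $k+1$ does so with probability $P_k(i)/\alpha^{k+1}$. Summing over $k$ and $i$ gives
$$L=\sum_{k\ge0}\alpha^{-k-1}\sum_{i}P_k(i). \tag{3.1}$$

A sequence isolates at most one index. So $\sum_iP_k(i)$ is the probability that a uniform sequence of length $k+1$ isolates some index. For this to happen, we first need $|I(x_1,\dots,x_k)|\ge2$. In that case the members of $\mathcal Z$ containing $x_1,\dots,x_k$ have total weight at least $1$. The expectation of this weight is at most $W\lambda^k$, so the event has probability at most $W\lambda^k$.

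Given such $x_1,\dots,x_k$, fix distinct $j,j'\in I(x_1,\dots,x_k)$. The last entry must avoid $A_j\cap A_{j'}$, which has probability at most $2(1-\alpha)$. Thus $\sum_iP_k(i)\le2(1-\alpha)W\lambda^k$. Substituting in (3.1) and summing the geometric series proves the lemma. □

*Proof of Theorem 2.4.* Rounding $\eta$ down to a multiple of $1/n$ changes no list size and does not increase $\kappa$. So assume that $\eta n$ is an integer.

Let $R$ be a received word with columns $r_1,\dots,r_m$. Let $X^{(1)},\dots,X^{(L)}$ be the codewords within radius $\eta$ of $R$, and assume $L\ge2$. For each $i$, choose a set $A_i$ of exactly $(1-\eta)n$ rows on which $X^{(i)}$ agrees with $R$. We apply Lemma 3.1 with $\alpha=1-\eta$ and $\lambda=1-\delta$, so its conclusion implies $L\le2\kappa W$.

For each column $j$, consider the unordered pairs of distinct codewords of $\mathcal C$ within radius $\eta$ of $r_j$. For each pair, put into $\mathcal Z$ the set of positions where the two codewords agree, with weight $1$. These sets have density at most $1-\delta$, and $W\le m\ell^2/2$.

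Two distinct matrices $X^{(i)},X^{(i')}$ differ in some column $j$. Their $j$th columns form one of our pairs, and they agree on $A_i\cap A_{i'}$. So the lemma applies and gives $L\le m\kappa\ell^2$.

Now let $\mathcal C$ be additive. For $J\subseteq[m]$, write $X_J$ for the sum of the columns of $X$ indexed by $J$. Then $X^{(i)}_J$ is a codeword that agrees with $R_J$ on $A_i$. Build $\mathcal Z$ as before from the $2^m$ received words $R_J$, giving each set weight $2^{1-m}$. Then $W\le\ell^2$.

If $X$ and $X'$ differ in column $j$, then $X_J\ne X'_J$ for at least one of any two sets $J$ that differ only in $j$. So the required total weight is at least $1$, and $L\le2\kappa\ell^2$. □

## 4. INTERLEAVING LINEAR CODES

Let $\mathcal C\subseteq\mathbb F_q^n$ be linear, and put $\gamma=1/\kappa$. In this section we measure sets of rows in units of the minimum distance. The *mass* of $T\subseteq[n]$ is $\|T\|=|T|/(\delta n)$. For a matrix or column vector $E$, we write $\|E\|$ for the mass of its set of nonzero rows.

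Fix a received word $R$, and let
$$\mathcal L=\{R-X:\ X\in\mathcal C^{\odot m},\ \|R-X\|\le1-\gamma\}$$
be the set of error matrices. We must bound $|\mathcal L|$.

For $E\in\mathcal L$ and a subspace $U\subseteq\mathbb F_q^m$, let $a_E(U)$ be the mass of the set of positions where the row of $E$ is a nonzero vector of $U$. For $v\in\mathbb F_q^m$, put
$$z_E(v)=a_E(v^\perp).$$
This is the mass of the errors that are invisible in $Ev$. For uniform $v$, its mean is $\|E\|/q\le(1-\gamma)/q$.

For each $v$, the vectors $Ev$ with $E\in\mathcal L$ lie in the set
$$Y_v=\{y\in Rv+\mathcal C:\ \|y\|\le1-\gamma\}.$$
For $y\in Y_v$, define the *slack* $\rho(y)=(1-\|y\|)/\gamma$, which lies in $[1,\kappa]$. At most $\ell(\mathcal C,\delta-2^j\varepsilon)$ members of $Y_v$ have slack at least $2^j$. Therefore
$$|Y_v|\le\ell,\qquad\sum_{y\in Y_v}\rho(y)\le2S(\mathcal C,\varepsilon). \tag{4.1}$$

### 4.1. Collisions.

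Let $g_j=q^{-1}+\dots+q^{-(j-1)}$, with $g_1=0$.

**Lemma 4.1.** *Let $E,E'\in\mathcal L$ be distinct, and let the row space $U$ of $E-E'$ have dimension $j$. Then $a_E(U)\ge g_j+\gamma$. If $Ev=E'v$, then $U\subseteq v^\perp$.*

*Proof.* The columns of $E-E'$ span a $j$-dimensional subcode of $\mathcal C$. A uniformly random word of this subcode has expected mass $(1-1/q)\|E-E'\|$. This word has mass at least $1$ with probability $1-q^{-j}$. Hence
$$\|E-E'\|\ge\frac{1-q^{-j}}{1-q^{-1}}=1+g_j.$$
At a position where $E-E'$ is nonzero, either $E'$ is nonzero or the row of $E$ is a nonzero vector of $U$. So $1+g_j\le1-\gamma+a_E(U)$. The last assertion is immediate. □

*Proof of (2.2).* If $Ev=E'v$ for some $E'\ne E$ in $\mathcal L$, then $z_E(v)\ge\gamma$ by Lemma 4.1. By Markov's inequality, this has probability at most $(\kappa-1)/q$ over $v$. So for some $v$, at least a $1-(\kappa-1)/q$ fraction of $\mathcal L$ has pairwise distinct images in $Y_v$. Now use $|Y_v|\le\ell$. □

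### 4.2. Good vectors.

Put $s=\gamma/6$. Call a one-dimensional subspace $U$ *heavy* for $E$ if $a_E(U)>\frac1{q+1}+s$.

**Definition 4.2.** A vector $v$ is *good* for $E$ if both of the following hold.

(G1) Every subspace $U\subseteq v^\perp$ of dimension $j\ge2$ satisfies $a_E(U)<g_j+\gamma$.

(G2) No subspace that is heavy for $E$ lies in $v^\perp$.

**Lemma 4.3.** *For each $E\in\mathcal L$, a uniformly random $v$ is good with probability at least $1/\Pi$, where*
$$\Pi=2+2\min\{q(q+1),\,6\kappa/q\}.$$

*Proof.* We drop the subscript $E$, and put $\beta=\frac1{q^2(q+1)}$. Since $\|E\|\le1$, there are at most $q$ heavy subspaces. Let $h(v)$ be the number of them contained in $v^\perp$, and put
$$z^*(v)=z(v)+\frac{h(v)}{q(q+1)}.$$

Every $v$ with $z^*(v)\le\frac1q+s$ is good. Indeed, (G1) holds because $\frac1q+s<g_2+\gamma$. And $h(v)\ge1$ would give $z^*(v)>\frac1{q+1}+s+\frac1{q(q+1)}=\frac1q+s$.

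*Case 1: some subspace $U_0$ is heavy.* Condition on $U_0\not\subseteq v^\perp$. Each other one-dimensional subspace still lies in $v^\perp$ with probability $1/q$. So the conditional mean of $z^*$ is at most
$$\frac1q\Big(1-\frac1{q+1}\Big)+\frac{q-1}{q}\cdot\frac1{q(q+1)}=\frac1q-\beta.$$

*Case 2: no subspace is heavy, but some two-dimensional $U_0$ has $a(U_0)>1/q$.* Here $z^*=z$. Condition on $U_0\not\subseteq v^\perp$. A one-dimensional subspace now lies in $v^\perp$ with probability $\frac1{q+1}$ if it is contained in $U_0$, and with probability $\frac1q$ otherwise. So the conditional mean of $z^*$ is at most
$$\frac1q-a(U_0)\Big(\frac1q-\frac1{q+1}\Big)\le\frac1q-\beta.$$

In both cases the conditioning event has probability at least $1/2$. By Markov's inequality, $v$ is good with probability at least $\frac12\cdot\frac{\beta+s}{1/q+s}$.

*Case 3: neither of the above.* Then (G2), and (G1) for $j=2$, hold for every $v$. For $j\ge3$, condition (G1) holds whenever $z(v)\le\frac1q+\beta+s$, since this threshold is less than $g_3+\gamma$. By Markov's inequality, $v$ is good with probability at least $\frac{\beta+s}{1/q+\beta+s}$.

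In every case, the reciprocal of the probability is at most $2+\frac{2}{q(\beta+s)}\le\Pi$. □

### 4.3. Bounding the fibers.

Fix $v$ and $y\in Y_v$. We first bound the two kinds of families whose pairwise differences have rank one.

**Lemma 4.4.** *Let $c\in\mathcal C$ be nonzero, and let $\mathcal F\subseteq\mathcal L$ consist of matrices with $Ev=y$. Suppose that every difference of two members of $\mathcal F$ has all its columns in $\langle c\rangle$. Then $|\mathcal F|\le\rho(y)$.*

*Proof.* Write $\rho=\rho(y)$. Let $T=\mathrm{Supp}(c)\setminus\mathrm{Supp}(y)$ and $t=\|T\|$. Then $t\ge1-\|y\|=\rho\gamma$.

Each member of $\mathcal F$ is nonzero throughout $\mathrm{Supp}(y)$, so its nonzero rows in $T$ have mass at most $(\rho-1)\gamma$. Distinct members differ in every row of $T$, so at most one member vanishes in each such row. Hence
$$|\mathcal F|\le\frac{t}{t-(\rho-1)\gamma}\le\rho,$$
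where the last step uses $t\ge\rho\gamma$ and $\rho\ge1$. □

**Lemma 4.5.** *Let $\mathcal F\subseteq\mathcal L$ consist of matrices with $Ev=y$ for which $v$ is good. Suppose that every difference of two members of $\mathcal F$ has all its rows in a fixed one-dimensional subspace $U$. Then $|\mathcal F|\le\min\{5\kappa,\,15q\rho(y)\}$.*

*Proof.* Let $N=|\mathcal F|$. We may assume $N\ge2$, so that $U\subseteq v^\perp$. The set $T$ of positions where the row is not in $U$ is the same for all members, and it contains $\mathrm{Supp}(y)$. Put $a=\max_{E\in\mathcal F}a_E(U)$. Since $\|E\|=\|T\|+a_E(U)$, we have
$$\|T\|\le1-\gamma-a,\qquad a\le1-\|y\|=\rho(y)\gamma.$$

At each position of $T$, the rows of the members lie in one coset of $U$, and so take at most $q$ values. At most a $(1-\frac1q)\frac N{N-1}$ fraction of the pairs of distinct members can differ there. Outside $T$, two members differ on a set of mass at most $2a$. Every pair differs on a set of mass at least $1$. Averaging over pairs gives
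$$1\le\Big(1-\frac1q\Big)\|T\|+\frac1{N-1}+2a\le\Big(1-\frac1q\Big)(1-\gamma)+\Big(1+\frac1q\Big)a+\frac1{N-1}. \tag{4.2}$$

By (G2), $a\le\frac1{q+1}+\frac\gamma6$. Then (4.2) gives $\frac1{N-1}\ge\frac\gamma2-\frac\gamma4$, so $N\le5\kappa$.

If $\rho(y)\gamma\ge\frac1{3q}$, this also gives $N\le15q\rho(y)$. Otherwise $a\le\frac1{3q}\le\frac1{2(q+1)}$. In that case (4.2) gives $\frac1{N-1}\ge\frac1{2q}$, so $N\le2q+1\le15q\rho(y)$. □

**Lemma 4.6.** *At most $\min\{5\kappa,\,15q\rho(y)\}$ matrices $E\in\mathcal L$ have $Ev=y$ with $v$ good for $E$.*

*Proof.* By Lemma 4.1 and (G1), the difference of any two such matrices has rank one. It is a classical fact that all the differences then share a column space or all share a row space. We recall the proof.

Translate one matrix to zero, and write the others as $c_iu_i^{\mathsf T}$. For any two indices, either the $c$'s or the $u$'s are proportional, since otherwise the difference has rank two. Suppose that $c_1$ and $c_2$ are not proportional. Then $u_1$ and $u_2$ are proportional. Every other $c_i$ fails to be proportional to at least one of $c_1,c_2$, so $u_i$ is proportional to $u_1$.

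Thus Lemma 4.4 or Lemma 4.5 applies. In the first case, recall that $\rho(y)\le\kappa$. □

### 4.4. Final list-size bounds.

By Lemma 4.3, some $v$ is good for at least $|\mathcal L|/\Pi$ members of $\mathcal L$. Lemma 4.6 and (4.1) now give
$$|\mathcal L|\le5\Pi\kappa\,\ell\qquad\text{and}\qquad|\mathcal L|\le30q\Pi\,S(\mathcal C,\varepsilon).$$
We have $\Pi=O(q^2)$. Since $\min\{q^2,\kappa/q\}\le\kappa^{2/3}$, we also have $\Pi=O(\kappa^{2/3})$. This proves (2.1) and Theorem 2.2. □

## 5. LOWER BOUNDS

This section proves the three parts of Theorem 2.5.

### 5.1. The factor $\kappa$ for linear codes.

Split $n=bK$ positions into $b$ blocks of size $K$. Let $\mathcal C$ consist of the words that are constant on each block, with block values summing to zero. Its distance is $2K$. We decode from $2K-1$ errors, so $\kappa=2K$.

We claim that $b\le\ell\le q^2b$. The word equal to $1$ on the first block and $0$ elsewhere is at distance $K$ from $b$ codewords. This gives the lower bound.

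For the upper bound, take any received word and choose a most frequent symbol in each block. Let $e_i$ be the number of other symbols in block $i$, and number the blocks so that $e_1\ge e_2\ge\cdots$. A codeword that departs from the chosen symbols in two blocks $i,j\ge3$ is at distance at least
$$e_1+e_2+(K-e_i)+(K-e_j)\ge2K.$$
So a codeword in the list follows the chosen symbols outside blocks $1$, $2$ and one further block. Its value on that further block is forced by the others. Hence $\ell\le q^2b$.

Now let $R$ have distinct nonzero rows $u_1,\dots,u_K\in\mathbb F_q^m$ in the first block, and zero rows elsewhere. For $k\in[K]$ and $2\le i\le b$, consider the matrix equal to $u_k$ on block $1$, to $-u_k$ on block $i$, and to zero elsewhere. It lies in $\mathcal C^{\odot m}$ and differs from $R$ in $2K-1$ rows. This gives $(b-1)K\ge\kappa\ell/(3q^2)$ codewords and proves (a). □

### 5.2. Two columns can square the list size.

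We use a count of polynomials with many roots, as in the Reed–Solomon lower bound of Justesen and Høholdt [9]. Let $Q>k$ be a prime power, and index the positions by $\mathbb F_Q^2$.

A polynomial over $\mathbb F_Q$ has *type 1* if its degree is at most $k$, and *type 2* if it is monic of degree $k+1$. For $f$ of type $j$, define the word $w_f$ to equal $j$ on the graph of $f$. At all other positions, $w_f$ takes a symbol reserved for $f$. Let $\mathcal C$ consist of these $2Q^{k+1}$ words.

Words of different types agree nowhere. Words of the same type agree only where their graphs meet, which happens in at most $k$ points. So $\delta=1-k/Q^2$. Take $\eta=1-(k+1)/Q^2$. The all-ones word is within radius $\eta$ of every word of type 1, so
$$Q^{k+1}\le\ell\le2Q^{k+1},\qquad\kappa\le Q^2\le\ell^{2/(k+1)}.$$

Let every row of $R$ be $(1,2)$. For each $f$ of type 1 and each set $T\subseteq\mathbb F_Q$ of size $k+1$, put $g=f+\prod_{t\in T}(x-t)$. Then $g$ has type 2, and the matrix $(w_f,w_g)$ agrees with $R$ in $k+1$ rows. The number of these matrices is
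$$Q^{k+1}\binom Q{k+1}\ge\frac{Q^{2k+2}}{(k+1)^{k+1}}\ge\frac{\ell^2}{4(k+1)^{k+1}}.$$
Letting $Q\to\infty$ proves (b). □

### 5.3. The exponent $\log\kappa$.

Take the complete $b$-ary tree of depth $r$. For $1\le i\le r$, declare each node at depth $i$ *open* with probability $p^{2^{r-i}}$, independently. Since $p$ is rational, this experiment can be realized by a uniformly random element of a finite set $[n]$. This is our set of positions.

For a non-root node $u$, let $A_u\subseteq[n]$ be the event that $u$ and all its non-root ancestors are open. For a leaf $u$, we have $\mu(A_u)=p^{2^r-1}$. Now suppose that neither of $u,u'$ is an ancestor of the other, and that their last common ancestor has depth $i-1$. Then
$$\mu(A_u\cap A_{u'})\le p^{(2^r-2^{r-i+1})+2\cdot2^{r-i}}=p^{2^r}, \tag{5.1}$$
with equality for siblings.

The columns are indexed by the $m=b^{r-1}$ nodes $w$ at depth $r-1$. Let $T_w$ be the set of nodes that are not on the path from the root to $w$, but whose parent is. Then $|T_w|\le rb$, and every leaf is a descendant of exactly one node of $T_w$. Here a node counts as its own descendant.

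For $u\in T_w$, let $c_{w,u}$ be the word equal to the symbol $w$ on $A_u$ and to the symbol $(w,u)$ elsewhere. Let $\mathcal C$ consist of all these words. Words with different $w$ agree nowhere. By (5.1), the relative distance is therefore $\delta=1-p^{2^r}$. Take $\eta=1-p^{2^r-1}$. Then
$$\kappa=\sum_{i=0}^{2^r-1}p^{-i}\le\frac{2^r}{1-\delta}\le2^{r+1}.$$
As $\eta<1/2$, a ball of radius $\eta n$ contains words $c_{w,u}$ for at most one $w$. So $\ell\le rb$.

Let column $w$ of $R$ be constantly $w$. For each leaf $x$, form the matrix whose column $w$ is $c_{w,u}$, where $u$ is the node of $T_w$ above $x$. This matrix agrees with $R$ on $A_x$, so it is within radius $\eta$. The matrix of $x$ differs from that of every other leaf in the column indexed by the parent of $x$. We obtain $b^r$ codewords, which proves (c). □

## 6. LIST DECODING LINEAR TRANSFORMATIONS

We now prove Theorem 2.6. Let $\mathcal C=\mathrm{Had}(\mathbb F_q,k)$, so $\delta=1-1/q$. The $q$-ary Johnson bound gives $\ell(\mathcal C,\delta-\tau)\le\tau^{-2}$ for all $\tau>0$; see [7, Section 2]. Hence
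$$S(\mathcal C,\varepsilon)\le2\varepsilon^{-2}. \tag{6.1}$$

If $q\le801$, the theorem follows from Theorem 2.2. If $\varepsilon\ge2/q$, then $\kappa\le q/2$, and (2.2) gives the bound $2\varepsilon^{-2}$. From now on, assume that $q>801$ and $\varepsilon<2/q$.

We keep the notation of Section 4. Let $A_E\subseteq\mathbb F_q^k$ be the set of zero rows of $E$, so $\mu(A_E)\ge1/q$ for every $E\in\mathcal L$. Let $B_y$ be the zero set of a vector $y$. The next lemma replaces Lemma 4.6 and has no dependence on $q$.

**Lemma 6.1.** *Let $y\in Y_v$ satisfy $\mu(B_y)\le5/q$. Then at most $810\,\rho(y)$ matrices $E\in\mathcal L$ have $Ev=y$.*

*Proof.* Every such $E$ has $A_E\subseteq B_y$. Call two of them *adjacent* if $\mu(A_E\cap A_{E'})\ge\frac1{9q}$. Among any ten of them, two are adjacent. Otherwise inclusion–exclusion would give
$$\mu(B_y)>\frac{10}q-\frac{45}{9q}=\frac5q.$$
So a maximal set $\mathcal M$ of pairwise non-adjacent matrices has at most nine members. Every other matrix in the fiber is adjacent to a member of $\mathcal M$.

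Call a hyperplane $H$ of $\mathbb F_q^k$ *rich* if $\mu(H\cap B_y)\ge\frac1{9q}$. Distinct hyperplanes through the origin meet in density $q^{-2}$. If there were ninety rich hyperplanes, we would get
$$\mu(B_y)\ge\frac{10}q-\frac{4005}{q^2}>\frac5q.$$
So there are at most $89$.

If $E$ and $E'$ are adjacent, the linear map $E-E'$ vanishes on more than a $q^{-2}$ fraction of its domain. It therefore has rank one, and its kernel is a rich hyperplane. This hyperplane determines, up to a scalar, the linear form $c$ that spans the columns of $E-E'$.

For each member of $\mathcal M$ and each rich hyperplane, Lemma 4.4 bounds the number of matrices arising in this way by $\rho(y)$. Counting $\mathcal M$ itself, the total is at most $9+9\cdot89\,\rho(y)\le810\,\rho(y)$. □

*Proof of Theorem 2.6.* Apply the case already proved, with $2/q$ in place of $\varepsilon$. It shows that at most $q^2/2\le2\varepsilon^{-2}$ members of $\mathcal L$ have $\mu(A_E)\ge3/q$. Let $\mathcal L'$ be the set of remaining members.

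For $E\in\mathcal L'$ and uniform $v$, the set $B_{Ev}\setminus A_E$ has expected density at most $1/q$. So $\mu(B_{Ev})\le5/q$ with probability at least $1/2$. Fix a $v$ for which this holds for at least half of $\mathcal L'$. By Lemma 6.1, (4.1) and (6.1),
$$\frac{|\mathcal L'|}{2}\le810\sum_{y\in Y_v}\rho(y)\le3240\,\varepsilon^{-2}.$$
Hence $|\mathcal L|=O(\varepsilon^{-2})$. □

## REFERENCES

[1] S. Ames, C. Hazay, Y. Ishai and M. Venkitasubramaniam. Ligero: Lightweight sublinear arguments without a trusted setup. *ACM CCS*, 2017.

[2] L. Babai, T. Black and A. Wuu. List-decoding homomorphism codes with arbitrary codomains. *APPROX/RANDOM*, 2018. arXiv:1806.02969.

[3] J. Brakensiek, Y. Chen, A. Putterman, Z. Zhang and K. Z. Zheng. Algorithmic list decoding of Reed–Solomon codes up to capacity. arXiv:2609.08005, 2026.

[4] I. Dinur, E. Grigorescu, S. Kopparty and M. Sudan. Decodability of group homomorphisms beyond the Johnson bound. *STOC*, 2008.

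[5] P. Gopalan, V. Guruswami and P. Raghavendra. List decoding tensor products and interleaved codes. *SIAM J. Comput.* 40, 2011. Numbering follows arXiv:0811.4395.

[6] P. Gopalan, A. Klivans and D. Zuckerman. List-decoding Reed–Muller codes over small fields. *STOC*, 2008.

[7] A. Guo and M. Sudan. List decoding group homomorphisms between supersolvable groups. *APPROX/RANDOM*, 2014. arXiv:1404.4273.

[8] F. G. Jeronimo. Algorithmic list decoding at capacity and optimal proximity gaps for Reed–Solomon codes. arXiv:2609.05870, 2026.

[9] J. Justesen and T. Høholdt. Bounds on list decoding of MDS codes. *IEEE Trans. Inform. Theory* 47, 2001.

[10] S. Kopparty, N. Ron-Zewi, S. Saraf and M. Wootters. Improved decoding of folded Reed–Solomon and multiplicity codes. *FOCS*, 2018.
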